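# Complete spin separation by weak magnetic potentials in the spin-drift regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a dc current can polarize the carriers in a film with a static magnetic potential whose equilibrium polarization nowhere exceeds $\beta$. When screening is included in the drift-diffusion equations, a chevron of magnetic stripes splits the current into two oppositely polarized streams, whose purity can approach 100% for any $\beta>0$. For weak fields the edge polarization is $\tanh(\mathrm{const}\times\beta^5L_E^2/L_D^2)$, where $L_E$ and $L_D$ are the spin-drift and spin-diffusion lengths. We prove that no planar pattern improves on the resulting threshold, $L_E/L_D\sim\beta^{-5/2}$, by more than logarithmic factors. In one dimension the polarization stays below $3\beta$ at every drive.

---

Semiconductor spintronics needs highly polarized carriers, but the Zeeman energies that can be patterned on a chip are usually small compared with $k_BT$. An electric current offers a way around the equilibrium limit. It dominates spin transport once the spin-drift length, $L_E=\mu ET_1$, exceeds the spin-diffusion length, $L_D=\sqrt{DT_1}$ [1,2]. Martin [1] showed numerically that in this regime a spot of magnetic field leaves a wake in which the spin species are partly separated, a solid-state Stern-Gerlach effect. That calculation omits screening, which enters at second order in the field, and gives polarizations of the order of the equilibrium one. Inhomogeneous fields have also been proposed for transient spin separation [3] and as sources of pure spin currents [4,5].

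Large gains have been predicted with other ingredients. Doping steps concentrate an injected polarization [6], and a spin-dependent mobility amplifies polarization in Gunn domains [7]. Full polarization can arise near ferromagnetic contacts whose spin selectivity is nearly independent of the current [8], or in one branch of a junction fed by an already polarized current [9]. These results leave open how much a weak magnetic potential can achieve by itself, in a uniform conductor with a finite spin lifetime.

In this Letter we show that it can separate the spins *completely*, and we find the drive that this requires. The separator is a chevron of fine stripes with equilibrium polarizations $b_1=\beta$ and $|b_2|<\beta$. For weak fields the two edges of the channel acquire the polarizations

$$
P_{\rm edge}=\pm\tanh\kappa+O\!\left(\beta\ln\frac1\beta\right),\qquad
\kappa=\frac{(b_1-b_2)^4(b_1+b_2)}{32}\,\frac{L_E^2}{L_D^2}. \tag{1}
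$$

Conversely, *every* planar pattern of small amplitude $\beta$ obeys

$$
|P|\le C\left(\beta\Lambda+\beta^5\Lambda^3\,\frac{L_E^2}{L_D^2}\right), \tag{2}
$$

where $C$ is a numerical constant and $\Lambda$ is a logarithm of the sample size and drive. The precise conditions accompany the derivations. The first term in Eq. (2) covers the linear response studied in Ref. [1]. The second comes from nonlinear feedback, and the chevron attains it up to the factor $C\Lambda^3$.

We describe non-degenerate carriers with spin-independent mobility $\mu$ and diffusion constant $D$, in a collinear field $H(\mathbf r)$ that acts on the spin only. Let $h=g\mu_BH/2k_BT$, and let $\phi$ be the electrostatic energy in units of $k_BT$. The particle currents of the species $\sigma=\pm1$ are

$$
\mathbf j_\sigma=-D\left[\nabla n_\sigma+n_\sigma\nabla(\phi-\sigma h)\right]. \tag{3}
$$

Beyond the screening length the film is neutral, $n_\sigma=n_0(1+\sigma P)/2$, and this condition determines $\phi$. The polarization $P$ relaxes in a time $T_1$ toward $b=\tanh h$, where $|b|\le\beta<1$. We measure lengths in units of $\ell=D/\mu E$ and currents in units of $n_0\mu E$. The drive then enters through $\epsilon=\ell/L_E=L_D^2/L_E^2$. The total current is $\mathbf u=-\nabla\phi+P\nabla h$, and the spin current is $\mathbf J=P\mathbf u-\nabla P+(1-P^2)\nabla h$.

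Both $P$ and $\phi$ jump at a step in $h$. We therefore use $w=\tanh(\operatorname{artanh}P-h)$ and $\psi=\phi-\ln(\cosh h+w\sinh h)$, which are fixed by the electrochemical potentials and do not jump. Physically, $w$ is the polarization that the carriers would have in a field-free spot. Without further approximation,

$$
\mathbf u=-\nabla\psi-c\nabla w,\qquad \mathbf J=P\mathbf u-a\nabla w, \tag{4}
$$

$$
\nabla\cdot\mathbf u=0,\qquad \nabla\cdot\mathbf J=-\epsilon(P-b)=-\epsilon(1-bP)\,w, \tag{5}
$$

where

$$
c=\frac{b}{1+wb},\qquad P=w+c(1-w^2),\qquad a=\frac{\partial P}{\partial w}=\frac{1-b^2}{(1+wb)^2}. \tag{6}
$$

The sample is a channel $|y|<W$ whose edges transmit neither charge nor spin. The pattern repeats along $x$ with an arbitrary period $L$. By a steady state we mean a weak solution in which $w$ and $\psi+x$ have this period and square-integrable gradients, and $|w|\le1$. Equations (4) and (5) give

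$$
\delta\mathbf u\equiv\mathbf u-\mathbf e_x=-\Pi(c\nabla w), \tag{7}
$$

where $\Pi$ is the orthogonal projection onto divergence-free fields tangent to the edges.

The gradients are controlled by the dissipation. Multiply the spin equation by $\operatorname{artanh}(\lambda w)$, integrate over a period, and let $\lambda\uparrow1$. The part $w\mathbf u$ of $\mathbf J$ drops out and the relaxation term has a definite sign, so $\int a|\nabla w|^2\le\int c\,\mathbf u\cdot\nabla w$. Adding $\int|\delta\mathbf u|^2=-\int c\,\delta\mathbf u\cdot\nabla w$, we obtain

$$
\int\left(|\delta\mathbf u|^2+a|\nabla w|^2\right)\le\int c\,\partial_xw. \tag{8}
$$

Thus the mean squares of $\mathbf u$ and $\nabla w$ are bounded in terms of $\beta$ alone. It also follows that a steady state exists for every pattern [10].

We begin with states that depend on $x$ only, where no large gain is possible. Here $u$ is constant, and averaging Eq. (4) gives $\langle cw'\rangle=1-u$. Equation (8) becomes $\langle aw'^2\rangle\le u(1-u)$, and the two relations force $u>0$.

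Suppose that $J$ has a maximum above $\beta u$. Since $J'$ has the sign of $-w$, we have $w=0$ there. Nearby $P$ is close to $b$, so $aw'=Pu-J<0$. Then $w<0$ and $J'>0$ just downstream, which is impossible at a maximum. Hence $J\le\beta u$. Now write $\beta=\tanh h_0$. Near a maximum of $w$ above $\tanh2h_0$ we would have $P>\beta$, and so $w'>0$, which is again impossible. The same argument applies with the spins reversed, and therefore

$$
|P|\le\tanh3h_0<3\beta \tag{9}
$$

for every profile and every drive.

In two dimensions, spin can be moved across the flow. For $y>0$ we take alternating stripes $b_1,b_2$ of equal width and period $d$, with normal $\mathbf e_\perp=(1,1)/\sqrt2$ and tangent $\mathbf e_\parallel=(-1,1)/\sqrt2$. For $y<0$ we set $b(x,y)=-b(x,-y)$. This chevron has $L=\sqrt2\,d$, and we solve it in the limit $d\to0$.

By Eq. (8), along a subsequence $w$ converges in mean square, while the currents and gradients converge weakly. The limits are independent of $x$ because the period shrinks to zero. The $x$ average of $w$ converges uniformly up to the edges.

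We identify the limits by the standard method for laminates, the div-curl lemma [11]. It states that the scalar product of two weakly convergent $L^2$ fields converges, as a distribution, to the product of their limits, provided the divergence of one and the curl of the other stay bounded in $L^2$. For any bounded stripe profile $\chi$, the field $\chi\mathbf e_\perp$ has no curl and $\chi\mathbf e_\parallel$ has no divergence. Hence $u_\perp$, $J_\perp$, $\partial_\parallel\psi$ and $\partial_\parallel w$, as well as $w$ itself, can be held fixed in averages over the stripes. Equation (4) expresses the other components through these, starting with $\partial_\perp w=(Pu_\perp-J_\perp)/a$. Averaging gives, for the limiting fields at $y>0$,

$$
\begin{aligned}
J_\perp&=[w+(1-w^2)c_\perp]u_\perp-a_\perp\partial_\perp w, &
-\partial_\perp\psi&=(1+\rho)u_\perp+c_\perp\partial_\perp w,\\
J_\parallel&=[w+(1-w^2)c_\parallel]u_\parallel-a_\parallel\partial_\parallel w, &
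-\partial_\parallel\psi&=u_\parallel+c_\parallel\partial_\parallel w.
\end{aligned} \tag{10}
$$

With $a_i$, $c_i$ and $P_i$ denoting the values (6) at $b=b_i$, the coefficients are

$$
a_\perp=\frac{2a_1a_2}{a_1+a_2},\qquad
c_\perp=\frac{a_2c_1+a_1c_2}{a_1+a_2},\qquad
\rho=\frac{(1-w^2)(c_1-c_2)^2}{2(a_1+a_2)},
$$

$$
a_\parallel=\frac{a_1+a_2}{2}+\frac{(1-w^2)(c_1-c_2)^2}{4},\qquad
c_\parallel=\frac{c_1+c_2}{2}.
$$

Currents across and along the stripes thus have different polarizations. The difference is $(1-w^2)\gamma$, with

$$
\gamma=c_\perp-c_\parallel=
\frac{(b_1-b_2)^2\left[(b_1+b_2)(1+w^2)+2(1+b_1b_2)w\right]}
{2(a_1+a_2)(1+wb_1)^3(1+wb_2)^3}. \tag{11}
$$

Note that $\gamma>0$ on the whole interval $0\le w\le1$.

The edges impose $u_y=0$, and the applied field imposes $-\partial_x\psi=1$. Equation (10) then gives $u_x=(2-\gamma w')/(2+\rho)$, where a prime now means $d/dy$. For the transverse spin current $Q=J_y$ we find

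$$
Q=(1-w^2)f(w)-A(w)\,w',\qquad Q'=-\epsilon R(w), \tag{12}
$$

$$
f=\frac{\gamma}{2+\rho},\qquad
A=\frac{a_\perp+a_\parallel}{2}+\frac{(1-w^2)\gamma^2}{2(2+\rho)},\qquad
R=\frac12\sum_{i=1,2}(P_i-b_i).
$$

Here $A>0$, and $R$ is strictly increasing with $R(0)=0$. For $y<0$ the coefficients are $f(-w)$, $A(-w)$ and $-R(-w)$. Both $w$ and $Q$ are continuous, and $Q(\pm W)=0$.

This problem has only one solution. Indeed, suppose that for two solutions $Q-\tilde Q$ has a positive maximum. Its slope has the sign of $\tilde w-w$, so $w=\tilde w$ there. The first of Eqs. (12) then gives $w<\tilde w$ just beyond that point, and $Q-\tilde Q$ continues to grow, a contradiction. Hence $Q=\tilde Q$ and $w=\tilde w$. Consequently all steady states converge to the same limit as $d\to0$. By symmetry the limit is odd, and $w(0)=0$.

The solution is also monotonic. At a zero of $w'$ we have $(Aw')'=\epsilon R(w)$, which has the sign of $w$. Once $w$ leaves zero, therefore, $w'$ cannot vanish. If $w'(0)\le0$, then $Q$ starts at or above $f_0\equiv f(0)>0$ and never decreases, contrary to $Q(W)=0$. Thus $w'>0$ on $[0,W]$, and $Q$ falls from a value $Q_0<f_0$ to zero. At the edge $(1-w^2)f=Aw'>0$, so $w<1$ throughout.

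Complete separation now follows. Since $0\le Q\le2\epsilon W$, the profile for $\epsilon\to0$ at fixed $W$ is

$$
y=\int_0^{w(y)}\frac{A(s)\,ds}{(1-s^2)f(s)}. \tag{13}
$$

The ratio $A/f$ is positive and bounded on $[0,1]$, so $w$ approaches unity exponentially in $y$. In a wide channel, $P$ and $J_x/u_x$ therefore tend to $+1$ in the upper half and to $-1$ in the lower half, outside a central layer of fixed width. Each stream carries half of the current. This holds for every $0<\beta<1$.

To find the required drive, we let $\beta\to0$ at fixed $b_2/b_1$ and bounded $\kappa$. In this calculation $C$ denotes constants that depend only on that ratio and that bound. Put $\alpha=(b_1-b_2)^2/4$ and assume $W\ge(2/\alpha)\ln(1/\beta)$. Uniformly for $0\le w\le1$,

$$
f=f_0+\alpha w[1+O(\beta)],\qquad A=1+O(\beta),\qquad R=w[1+O(\beta)].
$$

Moreover, $\eta\equiv f_0/\alpha=\frac12(b_1+b_2)[1+O(\beta^2)]$, so that $\alpha f_0/\epsilon=\kappa[1+O(\beta^2)]$. In terms of $m=\operatorname{artanh}w$ and its edge value $m_e$, Eqs. (12) give

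$$
Am'=f-\frac{Q}{1-w^2},\qquad Q_0=\epsilon\int_0^{m_e}\frac{R\,dm}{m'}. \tag{14}
$$

We bound $m_e$ from both sides. From $Q\ge0$ we have $m'\le(1+C\beta)\alpha(w+\eta)$. Using $Q_0<f_0$ and $w\ge m/(1+m)$, we get

$$
\frac{\alpha f_0}{\epsilon}\ge(1-C\beta)\int_0^{m_e}\frac{w\,dm}{w+\eta}
\ge(1-C\beta)\left[(1-\eta)m_e-\eta\ln\left(1+\frac{m_e}{\eta}\right)\right].
$$

Hence $m_e\le\kappa+C\beta\ln(1/\beta)$. In particular $m$ is bounded, so $Q/(1-w^2)\le Q_0+C\alpha\beta w$ and

$$
m'\ge(1-C\beta)\,(f_0-Q_0+\alpha w). \tag{15}
$$

Inserting this in Eq. (14) gives $m_e\ge(1-C\beta)\alpha Q_0/\epsilon$. Equation (15) also implies $(\sinh m)'\ge(1-C\beta)(f_0-Q_0+\alpha\sinh m)$, which integrates to

$$
f_0-Q_0\le\frac{\alpha\sinh m_e}{e^{(1-C\beta)\alpha W}-1}\le C\alpha\beta^2.
$$

Thus $Q_0=f_0[1-O(\beta)]$ and $m_e\ge\kappa-C\beta$. Since $P=w+O(\beta)$, this proves Eq. (1). Stripes with $b_2=0$ give $\kappa=\beta^5/(32\epsilon)$. The best ratio is $b_2=-3\beta/5$, for which $\kappa=(256/3125)\,\beta^5/\epsilon$.

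We now prove Eq. (2) for every steady state of every measurable pattern with $|b|\le\beta$. We set $\Lambda=\ln(3+L+W+1/\epsilon)$, and assume that $\epsilon\le1$ and that $\beta\Lambda^2$ is below a small numerical constant. From here on $C$ denotes numerical constants. The idea is that the nonlinear spin current is only of order $\beta^3$ wherever $w$ is small, which limits the rate at which a polarized region can be fed.

Even reflection in the edges extends the state to a doubly periodic one in the plane. With $p=P-w=O(\beta)$, Eqs. (4)–(7) become

$$
(\partial_x-\nabla^2+\epsilon)\,w=\nabla\cdot\mathbf F-\partial_xp+\epsilon bPw,\qquad
\mathbf F=(a-1)\nabla w+P\,\Pi(c\nabla w). \tag{16}
$$

The operator on the left has the Green function

$$
G=\int_0^\infty e^{-\epsilon t}K_t\,dt,\qquad
K_t=\frac{1}{4\pi t}\,e^{-|\mathbf r-t\mathbf e_x|^2/4t}.
$$

To first order in $\beta$ the solution is $w=-\partial_xG*b$, the linear response of Ref. [1].

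We split $G=G_0+G_1$ into the contributions of $t<1$ and $t>1$. Then $G_1=G*\theta$ with $\theta=e^{-\epsilon}K_1$, and so $\partial_xG_1=\theta+\nabla^2G_1-\epsilon G_1$. The $j$th spatial derivatives of $K_t$ have $L^1$ norms proportional to $t^{-j/2}$, with $\|\partial_yK_t\|_1=(\pi t)^{-1/2}$. These two facts give

$$
\begin{gathered}
\|G\|_1=\epsilon^{-1},\qquad \|\nabla G\|_1\le C\epsilon^{-1/2},\qquad \|\partial_yG\|_1\le\epsilon^{-1/2},\\
\|\nabla\nabla G_1\|_1+\|\partial_xG\|_1\le C\Lambda,\qquad \|\nabla\partial_xG_1\|_1\le C.
\end{gathered} \tag{17}
$$

Let $\|\cdot\|_*$ be the largest $L^4$ norm over unit disks. Convolution with an integrable kernel is bounded in this norm by the $L^1$ norm of the kernel. Convolution with $\nabla\nabla G_0$ is bounded by $C$, because its kernel decays rapidly at large distance and its Fourier symbol is smooth and of order zero, and such symbols act boundedly on $L^4$ [12]. The same is true of the short-wavelength part of $\Pi$, whose symbol is $1-\mathbf{kk}/k^2$. The rest of $\Pi$ consists of the spatial mean and at most $C\Lambda$ smoothly cut octaves in $k$, whose kernels have equal $L^1$ norms by scaling. Hence $\Pi$ has norm at most $C\Lambda$.

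The first step is to bound $\nabla w$. Apply $\nabla G*$ to Eq. (16), regarding $a$, $c$ and $P$ as given functions. By Eq. (17), the last two terms contribute at most $C\beta$. The first term is a linear operator of norm at most $C\beta\Lambda^2\le1/2$ acting on $\nabla w$. The same estimates hold with $L^2$ in place of $L^4$, and in that norm $\nabla w$ is known to be finite. Therefore $\nabla w$ equals its convergent iteration series, and

$$
\|\nabla w\|_*\le C\beta,\qquad \|\Pi(c\nabla w)\|_*\le C\beta^2\Lambda.
$$

By Morrey's inequality, the oscillation of a function on a unit disk is at most $C$ times the $L^4$ norm of its gradient [12]. Thus $|w(\mathbf r')-w(\mathbf r)|\le C\beta(1+|\mathbf r'-\mathbf r|)$. Equation (6) gives $|a-1|\le C\beta(|w|+\beta)$ and $|P|\le|w|+C\beta$. Since $\theta$ is a Gaussian, we conclude that

$$
\|\mathbf F\|_*\le C\beta^2\Lambda,\qquad
|(\theta*\mathbf F)(\mathbf r)|\le C\beta^2\Lambda\,\big(|w(\mathbf r)|+\beta\big). \tag{18}
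$$

The second step isolates the effect of the transverse current. Write $w=\partial_y\Phi+z$, with $\Phi=G*\theta*F_y$ and

$$
z=\nabla\cdot(G_0*\mathbf F)+\partial_xG*(\theta*F_x-p)+\epsilon G*(bPw).
$$

The kernel $\nabla G_0$ decays rapidly, and its $1/r$ singularity lies in $L^{4/3}$. By Hölder's inequality the first term is at most $C\|\mathbf F\|_*$. Equations (17) and (18) then give $|z|\le C\beta\Lambda$. The smooth periodic function $\Phi$ therefore satisfies

$$
\left|(\partial_x-\nabla^2+\epsilon)\Phi\right|\le\nu\left(|\partial_y\Phi|+\beta\Lambda\right),\qquad \nu=C\beta^2\Lambda. \tag{19}
$$

At the maximum of $\Phi$ its gradient vanishes and $\nabla^2\Phi\le0$. Together with the same argument at the minimum, this yields

$$
\max|\Phi|\le\nu\beta\Lambda/\epsilon. \tag{20}
$$

The last step converts this into a bound on $S=\max|\partial_y\Phi|$. Add $4\nu^2\Phi$ to the expression on the left of Eq. (19), and invert using the Green function with $\epsilon$ replaced by $\epsilon+4\nu^2$. Its $y$ derivative has $L^1$ norm at most $1/(2\nu)$, so

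$$
S\le\tfrac12(S+\beta\Lambda)+2\nu\max|\Phi|.
$$

Hence $S\le\beta\Lambda(1+4\nu^2/\epsilon)$. Since $|P|\le S+|z|+|p|$, Eq. (2) follows.

Equations (1) and (2) fix the cost of any prescribed polarization $0<P_*<1$. Consider samples whose dimensions, in units of $\ell$, are at most $\beta^{-N}$ for some fixed $N>2$. This class includes the chevron. As $\beta\to0$, the least drive $L_E/L_D\ge1$ at which some pattern reaches $P_*$ satisfies

$$
\frac{\mathrm{const}}{\beta^{5/2}\ln^{3/2}(1/\beta)}
\le\frac{L_E}{L_D}\le
\frac{1+o(1)}{\beta^{5/2}}\sqrt{\frac{3125}{256}\operatorname{artanh}P_*}\,, \tag{21}
$$

where the positive constant depends on $N$ and $P_*$. The exponent $5/2$ is thus optimal. We have not determined whether the logarithm can be removed.

The mechanism differs from Stern-Gerlach deflection, since the magnetic force averages to zero over the stripes. Its ingredients have precedents. Oblique periodic potentials are used to sort Brownian particles [13], a spin-dependent anisotropy of the conductivity underlies the spin-splitter effect [14], and isotope columns multiply a small elementary separation [15].

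What makes the chevron efficient is screening. The force on species $\sigma$ is $\mathbf u+(\sigma-P)\nabla h$, so screening flattens the potential for the majority spins and steepens it for the minority. The minority is then guided more strongly along the stripes, toward the axis, and this selectivity grows with the polarization that it produces. A spin current of order $\beta^3\mu E$ crosses the axis and accumulates for a time $T_1$ in a layer of thickness $\ell/\beta^2$. This accounts for $\kappa\sim\beta^5L_E/\ell$.

For orientation we take the GaAs parameters of Ref. [1]: $\mu=3000$ cm$^2$/Vs, $T_1=100$ ns and $T=1.6$ K. A Zeeman splitting of about 0.1 meV gives $\beta=1/3$. The best chevron then reaches $\kappa=1$ near 40 V/cm, where $\ell\approx35$ nm and the required $W$ is about 1 $\mu$m. At this amplitude Eq. (1) is only a rough guide, whereas Eq. (12) involves no expansion in $\beta$.

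The fine-stripe limit requires a period that is small compared with $\ell$, yet larger than the screening length and the mean free path. Because orbital forces are omitted, the theory applies most directly to exchange or nuclear [5] fields. We have not treated degeneracy, carrier heating, or the dynamical stability of the steady states.

In summary, the amplitude of a magnetic potential limits the attainable polarization in a wire, but in a film it only sets the necessary drive. A chevron of arbitrarily weak stripes can separate the two spin species completely, with no polarized contacts and no spin-orbit coupling. Its weak-field edge polarization follows the law (1), and its threshold $L_E/L_D\sim\beta^{-5/2}$ is optimal among planar patterns up to logarithmic factors.

---

[1] I. Martin, "Spin-drift transport and its applications," Phys. Rev. B **67**, 014421 (2003).

[2] Z. G. Yu and M. E. Flatté, Phys. Rev. B **66**, 201202(R) (2002); **66**, 235302 (2002). These papers use local neutrality and point out that the minority species controls spin transport.

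[3] J. Fabian and S. Das Sarma, Phys. Rev. B **66**, 024436 (2002).

[4] M. Scheid, D. Bercioux, and K. Richter, arXiv:0707.2478.

[5] N. J. Harmon and M. E. Flatté, arXiv:2208.03414.

[6] Yu. V. Pershin and V. Privman, Phys. Rev. Lett. **90**, 256602 (2003).

[7] Y. Qi, Z.-G. Yu, and M. E. Flatté, Phys. Rev. Lett. **96**, 026602 (2006).

[8] V. V. Osipov, A. G. Petukhov, and V. N. Smelyanskiy, arXiv:cond-mat/0506670. See also arXiv:cond-mat/0506625 and arXiv:cond-mat/0609599.

[9] S.-W. Jung and H.-W. Lee, arXiv:cond-mat/0603537.

[10] Restrict $\Pi$ to finitely many Fourier modes. Given a trial pair $(\tilde w,\tilde{\mathbf u})$, with $\tilde w\in L^2$ and $\tilde{\mathbf u}-\mathbf e_x$ in the range of $\Pi$, evaluate $a$, $c$, $P$ and $p=c(1-w^2)$ at $\tilde w$ cut off to $[-1,1]$. Solve the coercive linear problem $\nabla\cdot[(w+p)\tilde{\mathbf u}-a\nabla w]+\epsilon(1-bP)w=0$, and define $\mathbf u$ by Eq. (7). This map is continuous and compact, and it is constant for $b=0$. Testing with $(\pm w-1)_+$ shows that its fixed points have $|w|\le1$. They obey Eq. (8), and so remain bounded as $b$ is scaled to zero. The Leray-Schauder theorem gives a fixed point. As the number of modes grows, a subsequence of $w$ converges strongly in $L^2$, while $\mathbf u$ and $\nabla w$ converge weakly. The limit is a steady state.

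[11] F. Murat, Ann. Scuola Norm. Sup. Pisa **5**, 489 (1978); L. Tartar, *The General Theory of Homogenization* (Springer, 2009).

[12] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Chap. IV; D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chap. 7.

[13] M. Pelton, K. Ladavac, and D. G. Grier, arXiv:cond-mat/0404242; J. P. Gleeson, J. M. Sancho, A. M. Lacasta, and K. Lindenberg, arXiv:cond-mat/0512687.

[14] R. González-Hernández *et al.*, Phys. Rev. Lett. **126**, 127701 (2021); N. Sigales, T. Kokkeler, G. de Polsi, and S. Bergeret, arXiv:2602.07779.

[15] W. H. Furry, R. C. Jones, and L. Onsager, Phys. Rev. **55**, 1083 (1939).
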